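# Particle-Like Solutions of the Einstein–Dirac Equations without Definite Parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The static, spherically symmetric Einstein–Dirac equations are studied for $N=2j+1$ fermions filling a shell of angular momentum $j$. The particle-like solutions of Finster, Smoller and Yau have definite parity, and these authors left open whether both parities can be present at one frequency. We prove that such mixed solutions exist for every sufficiently large even $N$. All rotation numbers $n_+>n_-\ge0$ with $(n_-+1)n_+^2\le cN$ occur. For every $N\ge2$, we show that $n_+>n_-$ is necessary, and that there are no mixed solutions with given rotation numbers near the Newtonian limit. The existence proof is non-perturbative and uses no numerics. It does not decide the case $N=2$.

## 1. Introduction

Gravity can hold together fields which would disperse in Minkowski space. A well-known example is given by the Einstein–Yang–Mills solitons, which were discovered numerically [3] and then constructed by shooting [4]. Boson stars have been treated in a similar way [5]. Here we consider the Einstein–Dirac equations
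$$R^i_j-\tfrac12R\,\delta^i_j=-8\pi T^i_j,\qquad(\mathcal D-m)\Psi=0,$$
where $\mathcal D$ is the Dirac operator and Planck units are used.

Finster, Smoller and Yau [1] found numerically two towers of particle-like solutions for a pair of fermions, one for each parity. In [2] they extended the equations to a filled shell of $N$ fermions. Existence near the Newtonian limit was proved for $N=2$ by Bird, Rota Nodari and Stuart [6–8]. Solutions with large redshift and large $N$ have been studied numerically in [9–11].

All these solutions have definite parity. Spherical symmetry, however, allows each wave function to have components $\Phi_+$ and $\Phi_-$ of both parities. The equations for this case were derived for $N=2$ in [1, Appendix A], where the existence of solutions is posed as an open question. The difficulty is that two different radial Dirac operators must have the same eigenvalue in the metric generated by their eigenfunctions. The numerical multi-state solutions of [12] avoid this condition by using two masses or two frequencies. For the linear problem on wormhole backgrounds, see [13].

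We call a solution *mixed* if neither component vanishes identically. The rotation numbers $n_\pm$ count the nodes of the two components; precise definitions are given in Section 2.

**Theorem 1.1.** *There is an absolute constant $C_0$ with the following property. Let $n_+>n_-\ge0$ be integers, and let $N$ be even with*
$$N\ge C_0\,(n_-+1)\,n_+^2 .$$
*Then for every sufficiently small $\sigma>0$ there is, for suitable $m$ and $\omega$, a mixed particle-like solution with rotation numbers $(n_+,n_-)$ and*
$$\lim_{r\to0}|\Phi_+|/|\Phi_-|=\sigma .$$
*As $\sigma\to0$, these solutions accumulate at particle-like solutions with $\Phi_+=0$.*

For large $N$, the two known towers thus do not exhaust the solutions. There are at least $cN^{2/3}$ further families, and at least $c\sqrt N$ of them bifurcate from the lowest state of the negative tower. To our knowledge, no mixed particle-like solution was known before, even numerically.

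The next result holds for all $N$, including $N=2$.

**Theorem 1.2.** *Every mixed particle-like solution satisfies $n_+>n_-$. Moreover, $\sup_r|\omega T/m-1|>\varepsilon_0$, where $\varepsilon_0>0$ depends only on $N$ and $n_-$.*

Hence a pair $(n_+,n_-)$ occurs for large $N$ if and only if $n_+>n_-$. We have not computed $C_0$, and existence for small $N$ remains open.

The proof rests on a level crossing. In weak fields the levels of the two parities interlace. At very large redshift and large $N$, we show that the matter is forced into a configuration resembling an Einstein cluster [14], in which the effective radial potential is flat. The small spin-orbit term then gives the positive component many extra nodes. A topological argument produces mixed solutions between the two regimes.

## 2. The Field Equations

We take the metric
$$ds^2=T^{-2}dt^2-A^{-1}dr^2-r^2d\Omega^2$$
and set $k=j+\frac12=N/2$. Let $\mathcal Y^\nu_{j\mp1/2}$, $\nu=-j,\dots,j$, be the spinor harmonics, normalized to have mean square one. The wave functions are
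$$\Psi_\nu=\Psi^+_\nu+\Psi^-_\nu,\qquad
\Psi^\pm_\nu=e^{-i\omega t}\frac{\sqrt T}{r}\begin{pmatrix}\alpha_\pm\,\mathcal Y^\nu_{j\mp1/2}\\ i\beta_\pm\,\mathcal Y^\nu_{j\pm1/2}\end{pmatrix},$$
with real radial functions $\Phi_\pm=(\alpha_\pm,\beta_\pm)$.

The energy-momentum tensor of each parity is computed in [2]. The cross term, summed over $\nu$, is a rotation-invariant symmetric 2-tensor. Every such tensor is invariant under $\vec x\mapsto-\vec x$. But the cross term is odd under this reflection, because $\Psi_\nu^+$ and $\Psi_\nu^-$ have opposite parity. It therefore vanishes, and the equations are
$$\sqrt A\,\alpha_\pm'=\pm\frac kr\alpha_\pm-(\omega T+m)\beta_\pm,\qquad
\sqrt A\,\beta_\pm'=(\omega T-m)\alpha_\pm\mp\frac kr\beta_\pm,\tag{2.1}$$
$$rA'=1-A-8\pi N\omega T^2\sum_\pm|\Phi_\pm|^2,\tag{2.2}$$
$$2rA\frac{T'}T=A-1-8\pi NT\sum_\pm\Big[(\omega T-m)\alpha_\pm^2+(\omega T+m)\beta_\pm^2\mp\frac{2k}r\alpha_\pm\beta_\pm\Big].\tag{2.3}$$
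The angular Einstein equation follows from the Bianchi identity. For $N=2$ this is the system of [1, Appendix A].

A solution on $[0,\infty)$ with $A,T>0$ is *particle-like* if it is regular at the origin (see (3.3)), if $0<\omega<m$, and if
$$\lim_{r\to\infty}T=1,\qquad\lim_{r\to\infty}r(1-A)<\infty,\qquad
\int_0^\infty\sum_\pm|\Phi_\pm|^2\frac T{\sqrt A}\,dr=\frac1{4\pi}.\tag{2.4}$$
Its *rotation numbers* $n_\pm$ are the numbers of zeros of $\alpha_\pm$ in $(0,\infty)$.

## 3. Scaling of the Equations

As in [1], the normalization can be restored at the end by scaling. We set $u=\omega T/m$ and $h=\sqrt A$, measure $r$ in units of $1/m$, and multiply the spinors by a constant. This gives
$$h\alpha_\pm'=\pm\frac kr\alpha_\pm-(u+1)\beta_\pm,\qquad h\beta_\pm'=(u-1)\alpha_\pm\mp\frac kr\beta_\pm,\tag{3.1}$$
$$\big(r(1-h^2)\big)'=y,\qquad-2rh^2\,u'/u=1-h^2+p,\tag{3.2}$$
where
$$y=u^2\sum_\pm|\Phi_\pm|^2,\qquad p=u\sum_\pm\Big[(u-1)\alpha_\pm^2+(u+1)\beta_\pm^2\mp\frac{2k}r\alpha_\pm\beta_\pm\Big].$$

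Conversely, consider a global solution of (3.1), (3.2) with $u\to u_\infty\in(0,1)$ and $0<Q:=\int\sum|\Phi_\pm|^2\,u\,h^{-1}dr<\infty$. Put $m=\sqrt{Q/2N}$ and $\omega=mu_\infty$. Then
$$A=h(mr)^2,\qquad T=\frac{u(mr)}{u_\infty},\qquad\sqrt{\frac{u_\infty}{8\pi Nm}}\;\Phi_\pm(mr)$$
solve (2.1)–(2.4).

The regular solutions have $h(0)=1$, $u(0)=u_0=1+\varepsilon$ and
$$\Phi_+=a_+r^k\Big[\Big(1,\frac{\varepsilon r}{2k+1}\Big)+O(r^2)\Big],\qquad
\Phi_-=a_-r^k\Big[\Big(\frac{(u_0+1)r}{2k+1},-1\Big)+O(r^2)\Big].\tag{3.3}$$
We may assume $a_\pm\ge0$. In the unknowns $r^{-k}\Phi_\pm/a_\pm$, $(1-h^2)/r$ and $u$, the system has the form
$$rY'=-DY+rF(r,Y),$$
with $D\ge0$ constant and diagonal and $F$ smooth. The usual contraction argument gives a unique local solution, depending continuously on $(\varepsilon,a_+,a_-)$. The function $\Phi_\pm/a_\pm$ remains defined for $a_\pm=0$, as a test solution of (3.1).

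Write $\Phi_\pm=R_\pm(\cos\theta_\pm,\sin\theta_\pm)$, with $\theta_+(0)=0$ and $\theta_-(0)=-\pi/2$. If $a_\pm=0$, then $\theta_\pm$ denotes the angle of the test solution. A dot denotes $d/d\tau$, where $d\tau=dr/(rh)$. We set
$$X=ru,\qquad(r,k)=V(\cos\varphi,\sin\varphi),\qquad\mu=\frac{kr}{V^2},\qquad\lambda=\mu h=-\dot\varphi,$$
$$G=-\dot u/u,\qquad Z=G+h,\qquad\chi_\pm=2\theta_\pm\mp\varphi ,$$
with $V=\sqrt{k^2+r^2}$ and $0<\varphi\le\pi/2$. The rotation by $\varphi$ is the one used by Chandrasekhar [15]. The equations become
$$\dot\theta_\pm=X-r\cos2\theta_\pm\mp k\sin2\theta_\pm,\qquad\dot\chi_\pm=2(X-V\cos\chi_\pm)\pm\lambda,\tag{3.4}$$
$$\dot R_\pm=(\pm k\cos2\theta_\pm-r\sin2\theta_\pm)R_\pm=-VR_\pm\sin\chi_\pm,\tag{3.5}$$
$$2\dot h=1-h^2-y,\qquad2hG=1-h^2+p,\qquad p=\frac ur\sum_\pm R_\pm^2\dot\theta_\pm .\tag{3.6}$$
The Dirac equations also give
$$(\alpha_\pm\beta_\pm)^\cdot=r\big[(u-1)\alpha_\pm^2-(u+1)\beta_\pm^2\big],\qquad
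\Big(\frac pu\Big)'=\sum_\pm R_\pm^2\Big(u'\pm\frac{k\sin2\theta_\pm}{r^2}\Big).\tag{3.7}$$
The second identity says that $\dot p=(h-G)y-Zp-hu\sum R_\pm^2\cos2\theta_\pm$. Differentiating the middle equation of (3.6), we obtain
$$\dot G=y-\frac u2\sum_\pm R_\pm^2\cos2\theta_\pm-GZ,\qquad
\Big(\frac{rG}u\Big)^\cdot=r\sum_\pm R_\pm^2\Big(u-\frac{\cos2\theta_\pm}2\Big).\tag{3.8}$$

We shall often use three consequences. First, $h\le1$. Second, for nonzero spinors $u$ decreases strictly as long as $u>\frac12$. Third, $\theta_\pm$ crosses the values $\frac\pi2+\pi\mathbb Z$ only upwards, so it counts the zeros of $\alpha_\pm$.

**Lemma 3.1.** *Let $\varepsilon>0$ and $r_s=k/(2u_0\sqrt\varepsilon)$. As long as $u\ge1$ and $0<r\le r_s$, we have $-\pi/2<\theta_-<0$. If the solution exists with $u\ge1$ on $[0,r_s]$, then*
$$a_+^2\varepsilon^{-k-1}+a_-^2\varepsilon^{-k-2}\le C(k)\,u_0^{2k+2}.$$

*Proof.* The ratios $z_+=\beta_+/\alpha_+$ and $z_-=-\alpha_-/\beta_-$ satisfy
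$$\dot z_\pm=-2kz_\pm+r(u\mp1)+r(u\pm1)z_\pm^2 .$$
Since $1\le u\le u_0$ and $r\le r_s$, comparison gives
$$0\le z_+\le\frac{\varepsilon r}k,\qquad\frac{2r}{2k+1}\le z_-\le\frac{2u_0r}k .$$
This proves the first claim. The $\tau$-derivatives of $\log\alpha_+$ and $\log|\beta_-|$ are now at least $k-2u_0\varepsilon r^2/k>0$. Hence
$$\alpha_+\ge e^{-k/4}a_+r^k,\qquad\alpha_-\ge c(k)\,a_-r^{k+1}.$$
By (3.8), $(rG/u)'\ge\frac12(\alpha_+^2+\alpha_-^2)$, and also $-u'\ge r^{-2}(rG/u)$. Two integrations yield $\varepsilon\ge c(k)(a_+^2r_s^{2k}+a_-^2r_s^{2k+2})$. ∎

## 4. The Weak-Field Limit

In the Newtonian limit the two parities have orbital angular momenta $k-1$ and $k$, and the potential is subharmonic. The resulting order of the levels is due to Baumgartner, Grosse and Martin [16]. We include a direct proof of the version we need.

**Lemma 4.1.** *For $k\ge1$ and $n\ge0$ there is $\varepsilon_0\in(0,\frac12)$ with the following property. Consider a global solution with $0<\varepsilon\le\varepsilon_0$, $a_->0$ and $u$ decreasing. Suppose that $\alpha_-$ has at most $n$ zeros, and that $\alpha_\pm\beta_\pm\ge0$ wherever $u\le1$. Then at some radius*
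$$u<1,\qquad\sin2\theta_+<0,\qquad\theta_+<(n+1)\pi .\tag{4.1}$$

*Proof.* Suppose that (4.1) fails for a sequence of solutions with $\varepsilon\to0$. By Lemma 3.1, $u>1$ on $[0,r_s]$, and the numbers
$$\hat a_+=a_+\varepsilon^{-(k+1)/2},\qquad\hat a_-=a_-\varepsilon^{-(k+2)/2}$$
are bounded. We may assume that they converge. Substitute
$$r=\xi/\sqrt\varepsilon,\quad u=1+\varepsilon U,\quad1-h^2=2\varepsilon I/\xi,\quad\Phi_\pm=\hat a_\pm(\sqrt\varepsilon\,\hat\alpha_\pm,\ \varepsilon\hat\beta_\pm).$$
The new system has the form described after (3.3) and is regular at $\varepsilon=0$. Omitting the hats on the spinors, the limit system is
$$\alpha_\pm'=\pm\frac k\xi\alpha_\pm-2\beta_\pm,\quad\beta_\pm'=U\alpha_\pm\mp\frac k\xi\beta_\pm,\quad U'=-\frac I{\xi^2},\quad I'=\frac12\sum_\pm\hat a_\pm^2\alpha_\pm^2,$$
with $U(0)=1$, $I(0)=0$, $\alpha_+\sim\xi^k$ and $\beta_-\sim-\xi^k$. In particular,
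$$\alpha_\pm''=\big(k(k\mp1)\xi^{-2}-2U\big)\alpha_\pm .\tag{4.2}$$

Where $U<0$ we have $\alpha_-\beta_-\ge0$ and $\hat a_+^2\alpha_+\beta_+\ge0$. So $\alpha_-$ and $\hat a_+\alpha_+$ grow at most like $\xi^k$ there, and the limit solution is global. Also, $\alpha_-$ has at most $n$ zeros.

If $U\ge0$ everywhere, then $U\ge c/\xi$ for large $\xi$, and (4.2) gives infinitely many zeros. Hence $I$ is strictly increasing and eventually $U\le-c$. By (4.2), every polynomially bounded solution then decays exponentially. This applies to $\alpha_-$ and $\hat a_+\alpha_+$, so $I$ and $U$ are bounded.

Set $U_e=U-k^2/(2\xi^2)$ and
$$P=U\alpha_-^2+2\beta_-^2+\frac{2k}\xi\alpha_-\beta_-=\tfrac12\alpha_-'^2+U_e\alpha_-^2 .$$
Then $P$ tends to zero at $0$ and at $\infty$, and $P'=U_e'\alpha_-^2+k\alpha_-\alpha_-'/\xi^2$. The function $U_e'=(k^2-\xi I)/\xi^3$ changes sign exactly once, say at $\xi_0$.

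We claim that $P>0$. If $P(\xi_1)\le0$, then $U_e(\xi_1)\le0$. In the case $\xi_1\le\xi_0$, we have $U_e\le0$ on $(0,\xi_1]$. There $\alpha_-\alpha_-'>0$ by (4.2), so $P'>0$. In the case $\xi_1>\xi_0$, we have $U_e\le0$ on $[\xi_1,\infty)$. There the decay forces $\alpha_-\alpha_-'<0$, so $P'<0$. Both cases contradict $P(\xi_1)\le0$.

Next define
$$B=\alpha_-\beta_+-\alpha_+\beta_--\frac k\xi\alpha_+\alpha_-,\qquad L=U\alpha_+\alpha_-+2\beta_+\beta_-+\frac{IB}k .$$
Differentiation gives
$$B'=k\alpha_+\alpha_-/\xi^2,\qquad L'=I'B/k .$$
Both functions vanish at $0$, and $B>0$ nearby. At a first zero of $B$ there is a number $\gamma$ with
$$\alpha_+=\gamma\alpha_-,\qquad\beta_+=\gamma(\beta_-+k\alpha_-/\xi).$$
There $0<L=\gamma P$, so $\gamma>0$. It follows that $\alpha_+\alpha_-\ge0$ near this point, also when both factors have a simple zero. Thus $B'\ge0$ nearby, which is impossible at a first zero. Therefore $B>0$ everywhere.

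At the zeros of $\alpha_+$ we have $B=\alpha_-\beta_+$. So $\alpha_-$ changes sign between consecutive zeros of $\alpha_+$, and $\alpha_+$ has at most $n+1$ zeros. Since $L$ is positive and increasing, $\alpha_+$ does not decay. Hence $\alpha_+\beta_+<0$ at some point with $U<0$.

These properties persist for small $\varepsilon$. The scaling preserves quadrants, so they give (4.1), a contradiction. ∎

*Proof of Theorem 1.2.* For large $r$ we have $u<1$. By (3.7), $\alpha_\pm\beta_\pm$ is then strictly decreasing. Being integrable, it is positive. Thus $0<\theta_\pm-n_\pm\pi<\pi/2$ for large $r$.

Let $\Delta=(\chi_+-\chi_-)/2=\theta_+-\theta_--\varphi$. By (3.3), $\Delta\sim r/(k(2k+1))$ near the origin, and $\dot\Delta=\lambda>0$ whenever $\Delta=0$. So $\Delta>0$ for $r>0$. Moreover, (3.4) and (3.5) give
$$(R_+R_-\sin\Delta)^\cdot=\lambda R_+R_-\cos\Delta .$$
If $n_+\le n_-$, then $0<\Delta<\pi/2$ for large $r$. The function $R_+R_-\sin\Delta$ is then positive and increasing, contrary to (2.4).

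Now suppose that $|u-1|\le\varepsilon_0$, with $\varepsilon_0$ from Lemma 4.1 for $n=n_-$. Then $u$ is decreasing, so $\alpha_\pm\beta_\pm>0$ at all positive radii with $u\le1$. By (3.3) this forces $\varepsilon>0$. Lemma 4.1 now gives a contradiction. ∎

## 5. Solutions of Definite Parity

In this section and the next, $a_+=0$, $a=a_-$, $\varepsilon>0$, and $k$ is larger than an absolute constant. We fix $n\ge0$ and omit the subscript "$-$". The constants $c,C>0$, and those implied by $O(\cdot)$, are absolute. Put
$$x=X/V,\qquad\kappa=k^2/V^2,\qquad v=\dot x/x=\kappa h-G .$$

We call a solution *admissible* on $(0,r_1]$ if, at every point of this interval,
$$\theta\le n\pi+\tfrac\pi4,\qquad h\ge\tfrac1{20},\qquad\text{and}\qquad u<1\ \Rightarrow\ \big(\theta\ge n\pi,\ \dot\theta\ge0\big).$$
These conditions are closed and hold near the origin. The following lemma is an inequality of Buchdahl type; compare [17, 18].

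**Lemma 5.1.** *An admissible solution with $a>0$ satisfies*
$$G>0,\qquad\dot G\le\tfrac32y-GZ,\qquad G+3h\le3,\qquad|v|\le3,\qquad p\le(1-h)(5h-1).$$
*Moreover, $\int_Jy\,d\tau\le|J|+2$ for every $\tau$-interval $J$.*

*Proof.* While $u\ge1$, the first two claims follow from (3.8). Where $u<1$, they follow from (3.6) and (3.8), because $p\ge0$ and $\cos2\theta\ge0$ there. For $\Lambda=G+3h$ we obtain
$$\dot\Lambda\le\tfrac32-\tfrac32h^2-Gh-G^2=\tfrac16(9-\Lambda^2-5G^2).$$
Since $\Lambda=3$ at the origin, $\Lambda\le3$. The other claims follow from this and (3.6). ∎

**Lemma 5.2.** *If the solution is admissible up to $\tau_1+\frac1{10}$ and $x(\tau_1)\le\frac23$, then $y(\tau_1)\le Ce^{-ck}$.*

*Proof.* For $|\tau-\tau_1|\le\frac1{10}$ we have $x\le\frac23e^{0.3}<0.9$. Hence
$$(R^2\sin\chi)^\cdot=R^2\big((2X-\lambda)\cos\chi-2V\big)\le-VR^2/10 .$$
As a function of $t=\int_{\tau_1}^\tau V\,d\tau$, the function $F=R^2$ therefore satisfies $F_{tt}\ge F/5$. This gives
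$$F(t)+F(-t)\ge2F(0)\cosh(t/\sqrt5).$$
On our interval $u$ and $V$ vary by bounded factors. Thus $3\ge\int y\,d\tau\ge c\,y(\tau_1)\,e^{cV}/V$, where $V=V(\tau_1)\ge k$. ∎

Let $r_e$ be the supremum of the radii up to which the solution is admissible. If $r_e<\infty$, the above bounds allow us to continue the solution past $r_e$. We divide the parameters $(\varepsilon,a)$ into three sets:

- $\mathcal O$: $r_e<\infty$ and $\theta(r_e)=n\pi+\pi/4$;
- $\mathcal U$: $r_e<\infty$ and $\theta(r_e)<n\pi+\pi/4$;
- $\mathcal B$: $r_e=\infty$.

**Lemma 5.3.** *The sets $\mathcal O$ and $\mathcal U$ are open. The line $a=0$ lies in $\mathcal O$. For bounded $\varepsilon$, all points with sufficiently large $a$ lie in $\mathcal U$. Each point of $\mathcal B$ gives a particle-like solution with rotation number $n$, and this solution satisfies*
$$\theta<n\pi+\tfrac\pi4,\qquad h>\tfrac1{11},\qquad\text{and}\qquad u\le1\ \Rightarrow\ \big(\theta>n\pi,\ \dot\theta>0\big).\tag{5.1}$$

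*Proof.* If $a=0$, then $h=1$, $u=u_0>1$ and $\dot\theta\ge X-V\to\infty$. So this line lies in $\mathcal O$.

We now prove (5.1) on $(0,r_e)$ for parameters in $\mathcal O\cup\mathcal B$ with $a>0$. At $\theta=n\pi+\pi/4$ we have $\dot\theta=X+k>0$, which gives the first inequality. Once $u\le1$, the nonnegative function $p/u$ is strictly decreasing by (3.7). So it is positive before $r_e$, and $\dot\theta>0$. This excludes $\theta=n\pi$, where $\dot\theta=r(u-1)\le0$.

Consider a point of $\mathcal B$. If $u\ge1$ for all $r$, then (3.8) gives $-u'\ge c'/r^2$ for large $r$ and some $c'>0$. Hence $u\ge1+c'/r$, and eventually
$$\dot\chi\ge2(X-V)-\lambda\ge c'.$$
This contradicts the bound on $\theta$. So eventually $u<1$, and $\theta-n\pi$ is positive and increasing. By (3.5), $R$ decays exponentially in $r$. By (3.2), $r(1-h^2)$ converges and $u'/u=O(r^{-2})$, with a constant depending on the solution. Thus $h\to1$ and $u\to u_\infty\in(0,1)$.

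For a point of $\mathcal O$ we have $p(r_e)>0$, and so $h(r_e)>\frac15$. In either case, if $h\le\frac1{11}$ somewhere, then $h$ attains an interior minimum of at most $\frac1{11}$. Since $\dot h\le\frac12$, the solution remains admissible for a further $\tau$-time $\frac1{10}$. At the minimum, $y=1-h^2\ge\frac{120}{121}$. Since $p=y(1-x^{-1}\cos\chi)$, we also have
$$\frac1x-1\ge-\frac py\ge\frac{1-5h}{1+h}\ge\frac12 .$$
This contradicts Lemma 5.2 for large $k$, and (5.1) follows.

For parameters in $\mathcal O$, the last two conditions in (5.1) also hold at $r_e$, and the crossing there is transversal. So $\mathcal O$ is open. For parameters in $\mathcal U$, one of the other two closed conditions is violated before $\theta$ reaches $n\pi+\pi/4$. So $\mathcal U$ is open.

Finally, on $\mathcal O\cup\mathcal B$, Lemma 3.1 and (5.1) show that $r_e>r_s$ and $u>1$ on $[0,r_s]$. The second part of that lemma then bounds $a$. ∎

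## 6. Properties of the Solutions at Large Redshift

The main estimate of the paper concerns the test solution of positive parity.

**Proposition 6.1.** *There is an absolute constant $c_0>0$ with the following property. Suppose that $\eta:=(n+1)/k\le c_0$, and consider a point of $\mathcal B$ with $u_0=e^k$. Then*
$$\theta_+(r)\ge c_0\,\eta^{-1/2}\qquad\text{for all }r\ge k .$$

*Proof.* All integrals are taken with respect to $\tau$. Let $\tau_*$ correspond to $r=k$. We use throughout that $\eta$ is small, that $\frac1{11}<h\le1$, and that $-\pi<\chi<(2n+1)\pi$. By (3.4),
$$\ell:=\log x\ \le\ x-1\ \le\ \frac{\dot\chi+\lambda}{2V}.\tag{6.1}$$
If $x\ge2$ somewhere, then $x\ge1.4$ on an interval of length $\frac1{10}$. On this interval $\chi$ would increase by at least $ck$, which is impossible. So $x<2$.

*Step 1: the core.* As long as $x\le\frac12$, equation (3.4) keeps $\chi$ in $(-2\pi/3,-\pi/6)$. Since $\chi$ is eventually positive, there is a first time $\tau_0$ with $x=\frac12$.

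For $\tau\le\tau_0$ we have $\dot y/y=-2V\sin\chi-2G\ge k-6$. Lemma 5.1 therefore gives $\int_{-\infty}^{\tau_0}y\le C$. From $\dot G\le\frac32y-G/11$ we get $\int_{-\infty}^{\tau_0}G\le C$. Thus $u(\tau_0)$ is comparable to $e^k$, and $r(\tau_0)$ is comparable to $ke^{-k}$. Consequently,
$$k/2\le\tau_*-\tau_0\le12k .\tag{6.2}$$

*Step 2: differential identities.* Define
$$\rho=y/X,\qquad s=\tfrac12\rho\sin\chi,\qquad K=\rho(X+V)(1-\cos\chi)\ge0,$$
$$q=1+2\kappa,\qquad b=\frac{\kappa(4\kappa-1)}{q^2},\qquad W=G+(1+\kappa)h,\qquad w=\frac W{\sqrt q}.$$
For $r\le k$ we have $\frac12\le\kappa\le1$ and $\frac18\le b\le\frac13$. Also $\dot\kappa=-2\mu^2h$, $\dot\mu=O(\mu)$, and $db/d\kappa=(10\kappa-1)/q^3>0$. The following identities are derived in the Appendix:
$$4Vs=-\dot\rho-Z\rho,\qquad p=\dot s+K+Zs+\tfrac12\lambda\rho\cos\chi,\tag{6.3}$$
$$w^2=1+p+v^2/q,\tag{6.4}$$
$$\sqrt q\,\dot w=-\kappa p-\mu Vs+bWv-(1-b)v^2,\tag{6.5}$$
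$$\dot v=q(b-\tfrac12y)+(bq-\tfrac12)p+\mu Vs+O(|v|).\tag{6.6}$$
Let $\zeta$ be Lipschitz and supported in $[\tau_0,\tau_*]$. Integrating (6.3) and (6.6) against it gives
$$\Big|\int\zeta(p-K)\Big|\le C\int(|\zeta|+|\dot\zeta|)\rho,\tag{6.7}$$
$$\Big|\int\zeta(y-2b)\Big|\le C\int(|\zeta|+|\dot\zeta|)(|v|+\rho)+C\int|\zeta|K .\tag{6.8}$$

*Step 3: an almost decreasing function.* Set
$$E=x^{-b}\Big(w+\frac{\kappa s-\mu\rho/4}{\sqrt q}\Big),\qquad x_0=60^{-8}.$$
We first work on the largest interval $[\tau_0,\tau']\subset[\tau_0,\tau_*]$ on which $x\ge x_0$. There $\rho\le Cy/k$ and $E=wx^{-b}+O(\rho)$.

By (6.3), the correction to $w$ cancels the terms $-\kappa p-\mu Vs$ in (6.5). The factor $x^{-b}$ cancels $bWv$. What remains is
$$\dot E=-\frac{x^{-b}}{\sqrt q}\big(\kappa K+(1-b)v^2\big)+\Gamma\ell+O(|s|+\mu\rho),\qquad\Gamma=-\dot b\,wx^{-b}\ge0 .$$
Since $s^2\le\rho K/(2k)$ and $\mu\le r/k$, it follows that
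$$\dot E\le-c(K+v^2)+\Gamma\ell+Ck^{-2}(1+r)y .$$
By (6.2), Lemma 5.1 and $\dot r\ge r/11$, the last term has integral at most $C/k$.

To treat $\Gamma\ell$, note that $\dot h$ and $\dot w$ are $O(1+y)$. Therefore
$$\Gamma/V\le C\mu^2/k,\qquad|(\Gamma/V)^\cdot|\le C\mu^2(1+y)/k .$$
Also $\int^{\tau_*}\mu^2(1+y)\le C$. Using (6.1) and integrating by parts, we find $\int\Gamma\ell\le C\eta$ on every subinterval. Hence, for $\tau_0\le\tau_1\le\tau_2\le\tau'$,
$$E(\tau_2)+c\int_{\tau_1}^{\tau_2}(K+v^2)\le E(\tau_1)+C\eta .\tag{6.9}$$

We have $\frac1{13}<w\le3/\sqrt2$. By Lemma 5.2, $\rho$ is exponentially small at points with $x=\frac12$ or $x=x_0$. So $E(\tau_0)\le3$, whereas $x(\tau')=x_0$ would give $E(\tau')\ge\frac{60}{14}>4$. This contradicts (6.9) for small $\eta$. Thus $\tau'=\tau_*$.

*Step 4: a lower bound for $E$.* In this step and the next, $\zeta\ge0$ is a translate of a fixed smooth function with integral one, supported in a unit interval.

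First take this interval to be $[\tau_*-1,\tau_*]$. By (6.7), $\int\zeta px^{-2b}\ge-C/k$. By convexity, $x^{-2b}\ge1-2b(x-1)$. So (6.1) and an integration by parts give $\int\zeta x^{-2b}\ge1-C\eta$. With (6.4) we obtain
$$\int\zeta\,(wx^{-b}+1)(E-1)=\int\zeta\,(w^2x^{-2b}-1)+O(1/k)\ge-C\eta .$$
Hence there is $\tau_2\in[\tau_*-1,\tau_*]$ with $E(\tau_2)\ge1-C\eta$.

*Step 5: an upper bound for $E$.* Now (6.9) gives $\int_{\tau_0}^{\tau_2}(K+v^2)\le C$. By (6.2), there is a unit interval $J\subset[\tau_0,\tau_*-2]$ with
$$\int_J(K+v^2)\le C/k .$$
Let $\zeta$ be supported in $J$. We have
$$y(1-1/x)=p-\rho V(1-\cos\chi)=p+O(K).$$
So (6.7) gives $\int\zeta y(1-1/x)=O(1/k)$. Applying (6.8) to $\zeta(1-1/x)$, we find
$$\Big|\int\zeta b\,(1-1/x)\Big|\le C\big(k^{-1}+k^{-1/2}\max_J|\ell|\big).\tag{6.10}$$
As $\ell$ is bounded, this shows that $\ell=O(k^{-1/2})$ at some point of $J$. The same bound then holds on all of $J$, because $\int_J|v|\le Ck^{-1/2}$.

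Inserting this in (6.10) yields $\int\zeta b\ell=O(1/k)$. By (6.4) and (6.7),
$$\int\zeta w^2x^{-2b}=1+O(1/k).$$
Since $wx^{-b}\le\frac12(1+w^2x^{-2b})$, there is $\tau_1\in J$ with $E(\tau_1)\le1+C/k$. Applying (6.9) between $\tau_1$ and $\tau_2$, we conclude that
$$\int_{\tau_*-2}^{\tau_*-1}(K+v^2)\le C\eta .\tag{6.11}$$

*Step 6: oscillation of the test solution.* On $[\tau_*-2,\tau_*-1]$ we have $\lambda\ge c$, and $u$ varies by a bounded factor. Divide this interval into $M=\lfloor c_1\eta^{-1/2}\rfloor$ closed intervals of length $d=1/M$, where $c_1$ is a small absolute constant. By (6.11) and Lemma 5.1, at least half of these intervals $I$ satisfy
$$\int_I(K+v^2)\le C\eta d,\qquad\int_Iy\le Cd .$$
Fix such an interval $I=[\tau_I,\tau_I+d]$, and let $f=\sin(\pi(\tau-\tau_I)/d)$ on $I$.

The rotated spinor $(\tilde\alpha,\tilde\beta)=R(\cos\frac\chi2,\sin\frac\chi2)$ satisfies
$$\dot{\tilde\alpha}=-A_1\tilde\beta,\qquad\dot{\tilde\beta}=A_2\tilde\alpha,\qquad A_1=X+V-\tfrac\lambda2,\qquad A_2=X-V-\tfrac\lambda2 .$$
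Moreover $y-K\le u^2\tilde\alpha^2\le y$. Using (6.8) with $\zeta=f^2$, we get, for small $c_1$,
$$\int_If^2u^2\tilde\alpha^2\ge\frac d8-C\eta^{1/2}\ge\frac d{16}.\tag{6.12}$$

Suppose that $\chi_+$ avoids $\pi+2\pi\mathbb Z$ on $I$. Then $z=\tan(\chi_+/2)$ is smooth on $I$ and satisfies $\dot z=(A_2+\lambda)+(A_1+\lambda)z^2$. For $g=f\tilde\alpha$, an integration by parts gives
$$\int_I(A_2+\lambda)g^2=-\int_I\big(2zg\dot g+(A_1+\lambda)z^2g^2\big)\le\int_I\frac{\dot g^2}{A_1}.$$
On the other hand,
$$\frac{\dot g^2}{A_1}-A_2g^2=\frac{\dot f^2\tilde\alpha^2}{A_1}-(f^2\tilde\alpha\tilde\beta)^\cdot .$$
Therefore
$$\int_I\lambda f^2\tilde\alpha^2\le\int_I\frac{\dot f^2\tilde\alpha^2}{A_1}.$$
By (6.12), $A_1\ge k/2$ and $\int_Iy\le Cd$, this implies $kd^2\le C$. But $kd^2\ge k\eta/c_1^2\ge c_1^{-2}$, which is a contradiction for small $c_1$.

Thus $\chi_+$ meets $\pi+2\pi\mathbb Z$ at no fewer than $M/4$ distinct times before $\tau_*$. By (3.4), it crosses these values only upwards. Hence $\theta_+\ge(M/4-\frac12)\pi$ for $r\ge k$. ∎

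## 7. Existence of the Mixed Solutions

We now prove Theorem 1.1. Take $n=n_-$, and choose $C_0$ so large that Sections 5 and 6 apply and $c_0\eta^{-1/2}>(n_++1)\pi$. From here on, constants may depend on $k$ and $n_\pm$.

Consider the solutions with $a_-=a$ and $a_+=\sigma a$, where $(\varepsilon,a)$ lies in the rectangle
$$\mathcal R=[\varepsilon_0,\ e^k-1]\times[0,\bar a].$$
Here $\varepsilon_0$ comes from Lemma 4.1, and $\bar a$ is so large that the side $a=\bar a$ lies in $\mathcal U$. The sets $\mathcal O,\mathcal U,\mathcal B$ still refer to $\sigma=0$ and are intersected with $\mathcal R$. Then $\mathcal B$ is compact and avoids the sides $a=0$ and $a=\bar a$.

For solutions in $\mathcal B$, the function $u$ decreases, $r(1-h^2)$ increases, and $\theta_-$ increases once $u\le1$. A finite covering of $\mathcal B$ therefore makes the estimates in the proof of Lemma 5.3 uniform. For all large $r$,
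$$2c\le u\le1-2c,\quad2c\le r(1-h^2)\le C,\quad2c\le\theta_--n_-\pi<\tfrac\pi4,\quad R_-\le Ce^{-cr}.\tag{7.1}$$
We also have, uniformly on $\mathcal B$ for large $r$,
$$\theta_+<n_+\pi\quad\text{if }\varepsilon=\varepsilon_0,\qquad\qquad\theta_+>(n_++1)\pi\quad\text{if }\varepsilon=e^k-1 .\tag{7.2}$$
The second inequality is Proposition 6.1. The first follows from Lemma 4.1 and compactness, since $n_+\ge n_-+1$ and $\theta_+$ cannot cross a multiple of $\pi$ upwards when $u<1$.

Choose $\delta\in(0,c)$ with $\cos2\delta>1-c/2$, and put
$$\Theta=(\theta_+-n_+\pi,\ \theta_--n_-\pi),\qquad S=(\delta,\pi/4)^2 .$$
Fix a large radius $r_1$. By continuity and (5.1), there is a neighborhood $\mathcal N$ of $\mathcal B$ in $\mathcal R$, disjoint from the sides $a=0$ and $a=\bar a$, such that the following holds on $\mathcal N$ for all small $\sigma\ge0$:

- The solution exists up to $r_1$. For $\sigma=0$, it is admissible there.
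- At $r_1$, the bounds (7.1) hold with $2c$ replaced by $\frac32c$ and $C$ by $2C$. The function $R_+$ obeys the same bound as $R_-$.
- At $r_1$, the inequalities (7.2) hold.

**Lemma 7.1.** *Let $r_1$ be sufficiently large. As long as $\Theta$ stays in $\overline S$ after $r_1$, the solution can be continued and satisfies*
$$c\le u\le1-c,\qquad u'<0,\qquad h\ge\tfrac12,\qquad R_\pm\le2Ce^{-c'r}.$$
*Moreover, $\Theta$ crosses each edge of $S$ transversally and outwards.*

*Proof.* By (3.5) and $h\le1$, we have $R_\pm'\le-\frac12\sin(2\delta)R_\pm$ for large $r$. This gives the decay.

As long as $u\le1$, the integral $\int_{r_1}^ry\,dr$ and the quantity $r|p|$ are therefore exponentially small in $r_1$. By (3.2), $c\le r(1-h^2)\le3C$ and $0<-u'/u\le C'/r^2$. So $u$ changes by at most $C'/r_1$, and the stated bounds follow.

Finally, (3.4) gives $\dot\theta_\pm\le k-cr/2<0$ on the edges $\Theta_\pm=\delta$. It gives $\dot\theta_\pm\ge cr-k>0$ on the edges $\Theta_\pm=\pi/4$. ∎

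We conclude with an argument of Ważewski type. Let $r_{\rm ex}$ be the first radius $r\ge r_1$ with $\Theta(r)\notin S$, if there is one. Define
$$H(\varepsilon,a,\sigma)=\Theta(r_{\rm ex})-\Theta_0\ne0,$$
where $\Theta_0$ is the center of $S$. By Lemma 7.1, the domain of $H$ is open and $H$ is continuous.

If $H$ is undefined at a point with $\sigma>0$, then both spinors are nonzero and decay exponentially. After scaling, we have a mixed particle-like solution with rotation numbers $(n_+,n_-)$. It remains to find such a point.

Set $\iota=1$ on $\mathcal O$ and $\iota=-1$ on $\mathcal U$.

**Lemma 7.2.** *On $\mathcal N\setminus\mathcal B$, the vector $H(\cdot,0)$ is defined and is not a negative multiple of $(0,\iota)$.*

*Proof.* Let $\sigma=0$. By (3.7) and Lemma 7.1, $p/u$ decreases while $\Theta\in S$. If $\Theta$ never leaves $S$, then $p/u$ decreases to zero, so $p>0$. The solution is then admissible for all $r$, and the parameter lies in $\mathcal B$.

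Suppose next that the first component of $H$ vanishes. Since $\Theta_-(r_1)\in(\delta,\pi/4)$, the exit takes place after $r_1$, through one of the edges $\Theta_-=\pi/4$ or $\Theta_-=\delta$.

In the first case, $p>0$ at the exit and hence on $[r_1,r_{\rm ex}]$. The parameter then lies in $\mathcal O$. In the second case, $\dot\theta_-<0$ and $u<1$ at the exit, and $\theta_-$ has not reached $n_-\pi+\pi/4$. The parameter then lies in $\mathcal U$. In both cases $H$ is a positive multiple of $(0,\iota)$. ∎

Choose a continuous function $\vartheta:\mathcal R\to[0,1]$, supported in $\mathcal N$ and equal to one near $\mathcal B$. The closure $\mathcal K$ of the set $\{0<\vartheta<1\}$ is a compact subset of $\mathcal N\setminus\mathcal B$. Hence the conclusion of Lemma 7.2 holds on $\mathcal K$ for all sufficiently small $\sigma>0$.

Fix such a $\sigma$, and suppose that $H(\cdot,\sigma)$ is defined on all of $\operatorname{supp}\vartheta$. Then
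$$F=\vartheta\,H(\cdot,\sigma)+(1-\vartheta)\,(0,\iota)$$
is continuous on $\mathcal R$ and has no zero. By (7.2), its first component is nonpositive on the side $\varepsilon=\varepsilon_0$ and nonnegative on the side $\varepsilon=e^k-1$. Its second component equals $1$ on the side $a=0$ and $-1$ on the side $a=\bar a$. The Poincaré–Miranda theorem then gives a zero of $F$, a contradiction.

So $H(\cdot,\sigma)$ is undefined at some point of $\operatorname{supp}\vartheta$. This point gives the required solution, because the ratio $\sigma$ is unchanged by the scaling of Section 3.

Finally, let $\sigma\to0$. Since the domain of $H$ is open, $H(\cdot,0)$ is undefined at every accumulation point of these parameters. By Lemma 7.2, such a point lies in $\mathcal B$. The uniform bounds of Lemma 7.1 show that $Q$ and $u_\infty$, and hence $m$ and $\omega$, converge along the corresponding subsequence. This completes the proof of Theorem 1.1. ∎

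## Appendix: Justification of the Identities (6.3)–(6.6)

Since $\rho=uR^2/r$, equation (3.5) gives $\dot\rho=-4Vs-Z\rho$. Together with (3.4), this yields
$$\dot s=\rho(X\cos\chi-V)-Zs-\tfrac12\lambda\rho\cos\chi .$$
Subtracting this from $p=\rho(X-V\cos\chi)$ proves (6.3).

By definition, $W+v=qh$ and $W-v=2G+h$. By (3.6), $h(W-v)=1+p$. These relations give (6.4), and also
$$qh^2=1+p+2hv.\tag{A.1}$$

Substituting $\cos2\theta=(r\cos\chi+k\sin\chi)/V$ in (3.8), and using (3.6), we find
$$\dot G=\tfrac12(1+\kappa)y+\tfrac12(1-\kappa)p-\mu Vs-GZ,\qquad\dot h=hG-\tfrac12(y+p).$$
Also $\dot\kappa=-2\kappa(1-\kappa)h$. Therefore
$$\dot W=-\kappa p-\mu Vs+Gv+\dot\kappa h,$$
and so
$$\sqrt q\,\dot w=\dot W-\frac{\dot\kappa W}q=-\kappa p-\mu Vs+\Big(G+\frac{\dot\kappa}q\Big)v .$$
Since $G+\dot\kappa/q=bqh-v=bW-(1-b)v$, this is (6.5).

In the same way, using $G=\kappa h-v$,
$$\dot v=-\tfrac12qy-\tfrac12p+\mu Vs+bq^2h^2-(1+3\kappa)hv+v^2 .$$
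Inserting (A.1) gives (6.6).
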